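\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\OO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\hn{\mathop{\rm HN}\nolimits}
\def\hgt{\mathop{\rm ht}\nolimits}
\def\ch{\mathop{\rm ch}\nolimits}
\def\Fr{{\rm Fr}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}

\begin{document}

\centerline{\Large\bf An effective restriction theorem for}

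\centerline{\Large\bf principal bundles in arbitrary characteristic}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic, and let $E$ be a stable principal $G$-bundle on a smooth polarized variety. We prove that $E$ remains stable on every normal hypersurface whose degree exceeds an explicit bound, linear in the second Chern number of $E$. This extends the restriction theorem of Bogomolov and Langer from vector bundles to all reductive groups, with no primes excluded. When $G$ is almost simple and simply connected, the coefficient of the second Chern number is the largest comark of $G$, which is at most $6$, and we show over $\C$ that this coefficient is optimal for each such $G$. The bound is new also for $SL_r$ with $r\ge 3$. Effective restriction theorems follow for canonical reductions, Higgs bundles and connections.
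\end{abstract}

\centerline{2020 Math. Subj. Class. : 14J60, 14D20, 14G17, 14L15.}

\section{Introduction}

Let $G$ be an almost simple algebraic group, with Lie algebra $\fg$, over an algebraically closed field $k$ of characteristic $p\ge 0$. Let $X$ be a smooth projective variety of dimension $n\ge 2$, let $H$ be an ample divisor on $X$, and put $d=H^n$. An open subset of a normal variety is called big if its complement has codimension at least $2$. Principal bundles and their reductions of structure group are required to be defined only on big open subsets, and stability is slope stability in the sense of Ramanathan. A $G$-bundle $E$ on the smooth variety $X$ extends across the points of codimension $2$ ([CT-S], Theorem 6.13). It can therefore be restricted to any normal hypersurface, and it has a {\bf second Chern number}
$$c(E)=\frac{c_2(E(\fg))\cdot H^{n-2}}{2h^{\vee}},$$
where $h^{\vee}$ is the dual Coxeter number. For $G=SL_r$ this is $c_2\cdot H^{n-2}$ of the underlying vector bundle.

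Suppose that $E$ is stable. The effective restriction problem asks for an explicit bound on $m$, in terms of $c(E)$, beyond which $E|Y$ is stable for {\it every} normal $Y\in|mH|$. It does not reduce to the corresponding theorem for vector bundles, since $E(\fg)$ need not be stable, and in small characteristic need not even be semistable.

Our answer involves the following constants. Write the highest root and its coroot as
$$\theta=\sum b_i\alpha_i,\qquad \theta^{\vee}=\sum a_i\alpha_i^{\vee}.$$
The $b_i$ are the marks and the $a_i$ are the comarks. Put $a=\max a_i$ and $b=\max b_i$:
$$
\begin{array}{c|cccccccc}
 & A_r & C_r\ (r\ge2) & B_r\ (r\ge3),\ D_r\ (r\ge 4) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
a & 1&1&2&2&3&3&4&6\\
b & 1&2&2&3&4&3&4&6
\end{array}
$$
Let $f$ be the exponent of the quotient of the cocharacter lattice by the coroot lattice, so $f=1$ if $G$ is simply connected. Let $\rho$ and $\rho^{\vee}$ be the half sums of the positive roots and coroots. Lengths are normalized by $|\theta^{\vee}|^2=2$. For a sheaf $\cV$, put $L_{\max}(\cV)=\lim_e p^{-e}\mu_{\max}(\Fr^{e*}\cV)$ if $p>0$, where $\Fr$ is the Frobenius morphism, and $L_{\max}(\cV)=\mu_{\max}(\cV)$ if $p=0$. Finally, put
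$$A=\left\{\begin{array}{ll}
0 & \mbox{if } p=0,\\
\max\{0,L_{\max}(\Omega_X)\}/p & \mbox{if } p>0,
\end{array}\right.
\qquad
\beta=\frac{A^2|\rho^{\vee}|^2}{2d},\qquad
\Sigma=\la 2\rho,\rho^{\vee}\ra A.$$
Thus $\beta=\Sigma=0$ in characteristic zero, and also when $X$ is a projective space or an abelian variety.

\begin{theorem}\label{main}
Let $E$ be a stable $G$-bundle on $X$. Suppose that
\begin{equation}\label{first bound}
m>fa\,(c(E)+\beta)+\frac{b}{fd},
\end{equation}
and, if $p>0$, that
\begin{equation}\label{second bound}
md\ge 32h^{\vee}+14\,b\,\Sigma.
\end{equation}
Then $E|Y$ is stable for every normal hypersurface $Y\in|mH|$.
\end{theorem}

Condition (\ref{second bound}) does not involve $E$. For a simply connected group in characteristic zero, the whole hypothesis is $m>a\,c(E)+b/d$. The coefficient $a$ cannot be lowered for any such group.

\begin{theorem}\label{sharp}
Let $k=\C$ and let $G$ be simply connected. There is a polarized surface $(X,H)$ with $d=2$ which has the following property. For every smooth curve $Y\in|mH|$ and every integer $N\ge m/a$, there is a stable $G$-bundle $E$ on $X$ with $c(E)=N$ such that $E|Y$ is not stable.
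\end{theorem}

On this surface, stability can thus be lost for $m\le aN$ and is preserved for $m>aN+b/2$. For $SL_r$ these two ranges cover all $m$. We do not claim that the additive constants in positive characteristic are optimal, nor that the coefficient $fa$ is optimal when $f>1$.

Theorem \ref{main} rests on a Lefschetz type theorem for parabolic reductions. Let $P_i$ be the standard maximal parabolic attached to $\alpha_i$, and $\omega_i$ the corresponding fundamental weight. The {\bf height} $\hgt(\sigma)$ of a reduction $\sigma$ to $P_i$ is minus the degree of the $\Q$-line bundle associated to $\sigma$ by $\omega_i$. For $SL_r$ it is minus the degree of the corresponding subsheaf. A bundle is semistable (respectively, stable) if and only if all these heights are $\ge0$ (respectively, $>0$). Let $\iota_i$ be the positive integer for which the roots of $P_i$ add up to $\iota_i\omega_i$.

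\begin{theorem}\label{prolongation}
Let $E$ be a semistable $G$-bundle on $X$, let $Y\in|mH|$ be normal, and let $\tau$ be a reduction of $E|Y$ to $P_i$. Suppose that one of the following holds.

(i) $p=0$ and $\hgt(\tau)+a_i\,c(E)<m^2d/4b_i$.

(ii) $\frac{2}{m}\max\{0,\,4h^{\vee}c(E)+2\iota_i\hgt(\tau)\}+7\Sigma<md/2b_i$.

Then $\tau$ is the restriction of a reduction $\sigma$ of $E$ to $P_i$ with $\hgt(\sigma)<md/2b_i$.
\end{theorem}

For the trivial bundle in characteristic zero, this says that a map $Y\to G/P_i$ of degree less than $m^2d/4b_i$ prolongs to a rational map on $X$.

For bundles which are not stable we obtain the following. Here $\hn(E)$ denotes the Harder-Narasimhan type.

\begin{corollary}\label{canonical}
For any $G$-bundle $E$ on $X$ there is a closed subset $Z\subset X$ of codimension $\ge2$ with the following property. Suppose that
$$m>h^{\vee}\Big(c(E)+\beta+\frac{|\hn(E)|^2}{2d}\Big)+\frac bd,$$
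and that (\ref{second bound}) holds if $p>0$. If $Y\in|mH|$ is normal and $Y-Z$ is big in $Y$, then the canonical reduction of $E$ restricts to that of $E|Y$, and $\hn(E|Y)=m\cdot\hn(E)$. In particular, $E|Y$ is semistable if $E$ is so.
\end{corollary}

If $E$ carries a Higgs field or a connection $\nabla$, then stability of the pair $(E,\nabla)$ is tested only on the reductions preserved by $\nabla$, and $E$ itself may be unstable.

\begin{theorem}\label{higgs}
Let $(E,\nabla)$ be a stable $G$-Higgs bundle or a stable $G$-bundle with connection on $X$. Define $\beta$ and $\Sigma$ using $A=\max\{0,L_{\max}(\Omega_X)\}$. If both (\ref{first bound}) and (\ref{second bound}) hold, then the restriction of $(E,\nabla)$ to every normal $Y\in|mH|$ is stable.
\end{theorem}

We turn to earlier work. Mehta and Ramanathan [M-R] proved that a stable sheaf is stable on a general hypersurface of high degree, without a bound on the degree. The effective theorem for all smooth curves on a complex surface is due to Bogomolov [Bo]. It was extended to higher dimensions by Moriwaki [Mo], to rank two in any characteristic by Hein [He], and to all ranks, dimensions and characteristics by Langer [La 1], who later treated Higgs sheaves [La 3]. Feyzbakhsh [Fe] gave a refinement over $\C$ by wall-crossing. For principal bundles, Biswas and G\'omez [Bi-Go] proved restriction theorems in characteristic zero, where semistability can be tested on $E(\fg)$. Langer [La 2] developed the theory of Frobenius pullbacks of $G$-bundles, and announced restriction theorems as the subject of a sequel, which to our knowledge has not appeared. Gurjar [Gu] proved the Mehta-Ramanathan theorems for $G$-bundles in all characteristics. These concern general hypersurfaces and give no bound. We know of no earlier effective theorem which covers all groups in all characteristics. For the trivial $SL_2$-bundle, Theorem \ref{prolongation}(i) is a known result on extending pencils, in the line of Serrano [Se], Reider and Paoletti [Pa].

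The idea of applying Bogomolov's inequality to a modification along $Y$ is Bogomolov's, and our Frobenius descent argument is that of [La 2]. The modifications that we use are $G$-bundles on a cover ramified along $Y$, as in the theory of parahoric bundles [Ba-Se]. The method of prolonging a reduction by first prolonging a subsheaf of an associated vector bundle occurs in Gurjar and Nitsure [Gu-Ni].

\rem A bundle under a connected reductive group is stable if and only if the induced bundles under the simple factors of the adjoint group are stable. So Theorem \ref{main} covers all reductive groups. For a vector bundle of rank $r$ in characteristic zero, with discriminant $\Delta=(2rc_2-(r-1)c_1^2)\cdot H^{n-2}$, it gives the condition $m>\Delta/2+1/rd$, where [La 1] has the leading term $(r-1)\Delta/r$. If the determinant is trivial, it gives $m>c_2\cdot H^{n-2}+1/d$. In this case the coefficient of $c_2$ is $2(r-1)$ in [La 1], and it is $2(r-1)/r$ in [Fe] when the stability gap used there is the smallest possible.

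\medskip

Section 2 bounds from below the second Chern number of the Levi bundle of a reduction. Section 3 constructs the modifications and uses them to bound the drop of height under restriction. Reductions are prolonged from $Y$ to $X$ in section 4. Section 5 provides a bundle on a curve which is needed for Theorem \ref{sharp}, and section 6 completes the proofs.

\section{Parabolic reductions and Frobenius pullbacks}

In sections 2 to 4, the number $A$ may be replaced by any larger real number, with $\beta$ and $\Sigma$ changed accordingly. This freedom is used only for Theorem \ref{higgs}.

\subsection{Roots, types and heights}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $(\ ,\ )$ be the Weyl invariant inner product on $X_*(T)\otimes\R$ with $|\theta^{\vee}|^2=2$. Let $\omega_i^{\vee}$ be the fundamental coweights, and put $v_i=\omega_i^{\vee}/b_i$. We will use the standard identities
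\begin{equation}\label{killing}
\sum_{\alpha\ \rm root}\la\alpha,\mu\ra\la\alpha,\nu\ra=2h^{\vee}(\mu,\nu),
\end{equation}
\begin{equation}\label{lengths}
|\alpha_i^{\vee}|^2=\frac{2b_i}{a_i},\qquad |\alpha_i|^2=\frac{2a_i}{b_i},\qquad
(v_i,\nu)=\frac{\la\omega_i,\nu\ra}{a_i}.
\end{equation}

Let $\sigma$ be a reduction of $E$ to a standard parabolic $P$ with Levi subgroup $M\supset T$. The induced $M$-bundle is the {\bf Levi bundle} of $\sigma$. The {\bf type} of $\sigma$ is the element $\nu(\sigma)\in X_*(T)\otimes\Q$, killed by the roots of $M$, such that $\la\chi,\nu(\sigma)\ra$ is the degree of the line bundle associated to $\chi$ for each character $\chi$ of $P$. Enlarging $P$ replaces the type by an orthogonal projection. For $P=P_i$ we have
$$\hgt(\sigma)=-\la\omega_i,\nu(\sigma)\ra=-a_i\,(v_i,\nu(\sigma))\in\textstyle\frac1f\Z,$$
as $f\omega_i$ is a character. Types of reductions of $M$-bundles are defined in the same way.

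A parabolic reduction is determined by its value at the generic point, and it is defined at all points of codimension $1$. If $Y\subset X$ is a normal hypersurface, $\sigma|Y$ denotes the reduction of $E|Y$ determined by the value of $\sigma$ at the generic point of $Y$. Degrees on $Y$ are taken with respect to $H|Y$. For a sheaf on $X$ we write $\ch_2$ for the number $\ch_2\cdot H^{n-2}$. For an $M$-bundle $F$ we put $c(F)=-\ch_2(F(\fg))/2h^{\vee}$, which agrees with the earlier definition if $M=G$.

The next lemma is standard. It holds for any semisimple $G$, over any normal projective variety.

\begin{lemma}\label{comparison}
{\bf (Comparison of two reductions.)}
Let $\sigma$ be a reduction of $E$ to $P$, with Levi $M$-bundle $F$, and let $\sigma'$ be a reduction of $E$ to $P_j$. Let $PwP_j$ be their generic relative position, with $w$ chosen so that $w\omega_j$ is dominant for $M$. Then $F$ has a reduction $\sigma''$ to $M\cap wP_jw^{-1}$ such that
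$$\hgt(\sigma')\ge-\la w\omega_j,\nu(\sigma'')\ra.$$
In particular, if $F$ is semistable and $\nu(\sigma)=0$, then $E$ is semistable.
\end{lemma}

{\it Proof.} The projection $PwP_j/P_j\to M/(M\cap wP_jw^{-1})$ defines $\sigma''$ at the generic point. Let $V$ be a Weyl module of highest weight $\chi=N\omega_j$ with $N>0$, graded by a cocharacter $\lambda$ which defines $P$. Put $l=\la w\chi,\lambda\ra$. The line subbundle of $E(V)$ given by $\sigma'$ lies in the subbundle given by $\sigma$ and $V_{\ge l}$. Its projection to $F(V_l)$ is non-zero, and lies in the line subbundle given by $\sigma''$. Comparing degrees gives the inequality. \hfill$\square$

\subsection{Strong Harder-Narasimhan types}

We recall the results that we need. In characteristic zero, $\Fr$ is to be read as the identity and $p^e$ as $1$.

\stm\label{strong} {\bf Strong canonical reductions.}
Let $F$ be a bundle under a connected reductive group $M$. It has a unique canonical reduction. This is the parabolic reduction whose Levi bundle is semistable and whose type $\hn(F)$ is positive on the simple roots outside the Levi subgroup ([Be]; [La 2], Theorem 2.6). It is compatible with finite separable pullback. For $e\gg0$, the Levi bundle of the canonical reduction of $\Fr^{e*}F$ is strongly semistable ([La 2], Theorem 5.1). We put $\nu=\hn_{\infty}(F)=p^{-e}\hn(\Fr^{e*}F)$ for such $e$. For $M=GL_r$ the $r$ coordinates of $\nu$ are called the {\bf strong slopes}; the extreme ones are $L_{\max}$ and $L_{\min}$.

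A strongly semistable bundle gives a strongly semistable vector bundle under any representation on which the radical acts by scalars ([R-R], Theorem 3.23). Hence for any $M$-module $V$, the strong slopes of $F(V)$ are the numbers $\la\chi,\nu\ra$, where $\chi$ runs over the weights of $V$. Moreover, the terms of the Harder-Narasimhan filtration of $\Fr^{e*}F(V)$ are associated, by the canonical reduction, to the subspaces $\bigoplus_{\la\chi,\nu\ra\ge x}V_{\chi}$.

\stm\label{bogomolov} {\bf Bogomolov's inequality.}
A strongly semistable torsion free sheaf has non-negative discriminant ([La 1], Theorem 3.2). Applying this and the Hodge index theorem to the Harder-Narasimhan quotients of a Frobenius pullback, we see that a torsion free sheaf $\cV$ with strong slopes $x_1,\ldots,x_r$ satisfies
\begin{equation}\label{bog sheaf}
2d\,\ch_2(\cV)\le\sum x_j^2.
\end{equation}
By \ref{strong} and (\ref{killing}), any bundle $F$ under a standard Levi subgroup of $G$ therefore satisfies
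\begin{equation}\label{bog bundle}
2d\,c(F)\ge-|\hn_{\infty}(F)|^2.
\end{equation}
In characteristic zero these inequalities also hold on normal projective varieties which are smooth in codimension $2$, by restriction to a general complete intersection surface.

\begin{lemma}\label{descent}
{\bf (Descent across large gaps.)}
Let $F$ be a bundle on $X$ under a connected reductive group $M$, and let $\nu=\hn_{\infty}(F)$. Let $Q\subset M$ be a standard parabolic such that $\la\alpha,\nu\ra>A$ for each simple root $\alpha$ outside its Levi subgroup. Then the reduction to $Q$ induced by the canonical reduction of $\Fr^{e*}F$, $e\gg0$, is the pullback of a reduction of $F$.
\end{lemma}

{\it Proof.} We may assume $p>0$. Let $l$ be minimal such that the reduction comes from a reduction $\sigma$ of $\Fr^{l*}F$, and suppose $l\ge1$. Then $\sigma$ is not horizontal for the canonical connection on $\Fr^{l*}F$. So its second fundamental form is a non-zero map from $T_X$ to the bundle associated to $\sigma$ by $\fm/\fq$. The strong slopes of that bundle are the numbers $-p^l\la\alpha,\nu\ra$, for the positive roots $\alpha$ outside the Levi subgroup of $Q$. They are less than $-pA\le L_{\min}(T_X)$, a contradiction. \hfill$\square$

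\begin{proposition}\label{levi}
{\bf (Lower bound for Levi bundles.)}
Let $E$ be a semistable $G$-bundle on $X$.

(1) We have $0\le\la\alpha_j,\hn_{\infty}(E)\ra\le A$ for all $j$, and $c(E)+\beta\ge0$.

(2) If $\sigma$ is a reduction of $E$ to $P_i$ with Levi bundle $F$, then
$$a_i\,(c(F)+\beta)\ge-\frac{b_i}{d}\hgt(\sigma)^2.$$
\end{proposition}

{\it Proof.} In case (1) put $M=G$ and $F=E$. In case (2) let $M$ be the Levi subgroup of $P_i$. Let $\nu=\hn_{\infty}(F)$, and let $J$ index the simple roots of $M$ with $\la\alpha_j,\nu\ra\le A$. Write $\nu=\nu_0+\nu_1$, where $\nu_1$ is in the span of the $\alpha_j^{\vee}$ with $j\in J$, and $\nu_0$ is orthogonal to this span.

The element $\nu_1$ is a combination, with coefficients in $[0,A]$, of the fundamental coweights of the root system with basis $J$. These have non-negative inner products with each other, and their sum is an orthogonal projection of $\rho^{\vee}$. So $|\nu_1|\le A|\rho^{\vee}|$, and (\ref{bog bundle}) gives
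\begin{equation}\label{nu zero}
2d\,(c(F)+\beta)\ge-|\nu_0|^2.
\end{equation}
Also, $\nu_1$ is a non-negative combination of the $\alpha_j^{\vee}$ with $j\in J$. Hence $\la\alpha_j,\nu_0\ra\ge\la\alpha_j,\nu\ra>0$ for each simple root $\alpha_j$ of $M$ with $j\notin J$.

By Lemma \ref{descent}, $F$ has a reduction of type $\nu_0$ to the parabolic of $M$ whose Levi subgroup has simple roots $J$. This gives a parabolic reduction of $E$ of the same type. As $E$ is semistable, $\la\omega_j,\nu_0\ra\le0$ for all $j\notin J$. Now
$$|\nu_0|^2=\sum_{j\notin J}\la\omega_j,\nu_0\ra\,(\alpha_j^{\vee},\nu_0),$$
and the terms which correspond to roots of $M$ are $\le0$.

In case (1) it follows that $\nu_0=0$. So $J$ contains all the indices, and (\ref{nu zero}) gives $c(E)+\beta\ge0$. In case (2) it follows that
$$|\nu_0|^2\le-\hgt(\sigma)\,(\alpha_i^{\vee},\nu_0)\le\hgt(\sigma)\,|\alpha_i^{\vee}|\,|\nu_0|.$$
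By (\ref{lengths}) we get $|\nu_0|^2\le(2b_i/a_i)\hgt(\sigma)^2$, and we conclude by (\ref{nu zero}). \hfill$\square$

\section{Modification of a bundle along a hypersurface}

Passing to the adjoint group does not change parabolic reductions, their types, or $c(E)$. So in sections 3 and 4 we assume that $G$ is adjoint.

Fix a $G$-bundle $E$ on $X$, a normal $Y\in|mH|$, and a reduction $\tau$ of $E|Y$ to $P_i$. There is an open $U\subset X$, with complement of codimension $\ge3$, such that $E$ is defined on $U$, the divisor $Y\cap U$ is smooth, and $\tau$ is defined on $Y\cap U$. Degrees and the numbers $\ch_2$ can be computed over $U$, and all local constructions below take place over $U$. By Riemann-Roch, a vector bundle $\cQ$ of rank $r$ on $Y\cap U$, regarded as a sheaf on $U$, has
\begin{equation}\label{grr}
\ch_2(\cQ)=\deg\cQ-\frac r2\,Y^2\cdot H^{n-2}.
\end{equation}

\stm\label{covers} {\bf Root covers.}
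We use a finite cover $\phi:X'\to X$, with $X'$ smooth over $U$, such that $\phi^*Y=qY'$ for a divisor $Y'$ which is smooth over $U$.

If $p>0$, we take $q=p^e$ and $\phi=\Fr^e$. If $p=0$, then $q\ge1$ is arbitrary and we use Kawamata's construction [Ka]. Choose a divisor $L$ with $qL-Y$ very ample, and general members $D_1,\ldots,D_n$ of $|qL-Y|$. Let $X'$ be the normalization of $X$ in the Kummer extension obtained by extracting $q$th roots of the divisors $Y+D_1,\ldots,Y+D_n$. This cover is Galois. It has the required properties, since $Y+\sum D_l$ has normal crossings on $U$ and each point of $Y\cap U$ is missed by some $D_l$.

On $X'$ we use the polarization $\phi^*H$, and {\it we divide all intersection numbers by $\deg\phi$}. With this convention, $\phi^*$ preserves $d$, degrees, strong slopes and $\ch_2$, the inequalities of \ref{bogomolov} hold on $X'$, and $\deg\OO(Y')=md/q$.

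\medskip

Let $s$ be an integer with $0<sb_i\le q$, and put
$$\lambda=s\,\omega_i^{\vee},\qquad v=\lambda/q=(sb_i/q)\,v_i.$$
For a $G$-module $V$, let $V_l$ denote the subspace of weight $l$ for $\lambda$. The weights of $\fg$ are multiples of $s$ between $-sb_i$ and $sb_i$, and $\fp_i=\fg_{\ge0}$. An \'etale local section $\xi$ of $\phi^*E$ will be called an {\bf adapted frame} if its restriction to the scheme $\phi^{-1}(Y)=qY'$ lies in the $P_i$-bundle $\phi^*\tau$. Adapted frames exist by smoothness. Let $t$ be a local equation of $Y'$.

\begin{lemma}\label{modification}
{\bf (The modified bundle.)}
There is a $G$-bundle $E'$ on $\phi^{-1}(U)$, equal to $\phi^*E$ outside $Y'$, which has $\xi\cdot\lambda(t)^{-1}$ as a local section for each adapted frame $\xi$. It has the following properties.

(1) In an adapted frame, $E'(V)=\bigoplus_l t^{-l}\,V_l\otimes\OO$ for each $G$-module $V$.

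(2) $c(E')=c(E)-(v,\nu(\tau))-\frac12m^2d\,|v|^2$.

(3) Suppose that $\tau=\sigma|Y$, where $\sigma$ is a reduction of $E$ to $P_i$ with Levi bundle $F$. Then $\sigma$ induces a reduction of $E'$ of type $\nu(\sigma)+md\,v$. Its Levi bundle $F'$ satisfies $F'(\fg_l)=\phi^*F(\fg_l)\otimes\OO(lY')$.
\end{lemma}

{\it Proof.} Two adapted frames differ by an element $g\in G(\OO)$ which lies in $P_i$ modulo $t^q$. Near $Y'$ we can write $g=g_-g_+$, where $g_+\in P_i(\OO)$, and where $g_-$ lies in the opposite unipotent radical and has root coordinates divisible by $t^q$. Conjugation by $\lambda(t)$ multiplies the coordinate of a root $\alpha$ by $t^{\la\alpha,\lambda\ra}$, and $\la\alpha,\lambda\ra\ge-q$. So $\lambda(t)g\lambda(t)^{-1}\in G(\OO)$. This shows that $E'$ exists and is independent of all choices, and (1) is then immediate.

For (2), let $\cT_l$ be the graded pieces of the filtration of $E(\fg)|Y$ defined by $\tau$, and let $r_l$ be their ranks. Filter both $E'(\fg)$ and $\phi^*E(\fg)$ by the order of pole along $Y'$. By (1), the difference $[E'(\fg)]-[\phi^*E(\fg)]$ in the Grothendieck group is
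$$\sum_{0<j\le l}[(\phi^*\cT_l|Y')(jY')]\ -\sum_{l<j\le0}[(\phi^*\cT_l|Y')(jY')].$$
Applying (\ref{grr}) on $X'$ and summing over $j$, we get
$$\ch_2(E'(\fg))-\ch_2(E(\fg))=\sum_l\Big(\frac lq\deg\cT_l+\frac{r_l\,l^2}{2q^2}\,m^2d\Big).$$
By (\ref{killing}) the right side is $2h^{\vee}\big((v,\nu(\tau))+\frac12m^2d|v|^2\big)$, which gives (2).

For (3), note that on the big open set where $\sigma$ is defined, the local sections of the $P_i$-bundle $\phi^*\sigma$ are adapted frames. As $\lambda$ is central in the Levi subgroup, $F'$ is the twist of $\phi^*F$ by $\OO(Y')$ through $\lambda$. \hfill$\square$

\medskip

The height of $\sigma|Y$ is less than $m\hgt(\sigma)$ when $Y$ contains a component of codimension $2$ of the indeterminacy locus of $\sigma$. The next result bounds this drop.

\begin{proposition}\label{drop}
{\bf (Drop of height under restriction.)}
Let $\sigma$ be a reduction of $E$ to $P_i$, with Levi bundle $F$. Then
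$$m\hgt(\sigma)-\hgt(\sigma|Y)\le a_i\,(c(E)-c(F)).$$
If $E$ is semistable, then consequently
\begin{equation}\label{key}
m\hgt(\sigma)-\frac{b_i}{d}\hgt(\sigma)^2\le\hgt(\sigma|Y)+a_i\,(c(E)+\beta).
\end{equation}
\end{proposition}

{\it Proof.} Apply Lemma \ref{modification} to $\tau=\sigma|Y$. By its part (3) and (\ref{killing}),
$$c(F')=c(F)-m\,(v,\nu(\sigma))-\textstyle\frac12m^2d\,|v|^2.$$
The induced reduction of $E'$ gives a filtration of $E'(\fg)$ with torsion free quotients, whose reflexive hulls are the $F'(\fg_l)$. Passing to the reflexive hull does not decrease $\ch_2$, so $c(E')\ge c(F')$. By Lemma \ref{modification}(2), this reads
$$\frac{sb_i}{q}\cdot\frac{m\hgt(\sigma)-\hgt(\tau)}{a_i}\le c(E)-c(F).$$
The ratio $sb_i/q$ can be taken equal to $1$ if $p=0$, and arbitrarily close to $1$ if $p>0$. This proves the first inequality. The second follows from Proposition \ref{levi}(2). \hfill$\square$

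\section{Prolongation of reductions of small height}

We keep the notation of section 3. In characteristic zero the prolongation of $\tau$ is read off from the canonical reduction of $E'$.

\begin{proposition}\label{char zero}
{\bf (Prolongation in characteristic zero.)}
Suppose that $p=0$, that $E$ is semistable, and that $\hgt(\tau)+a_ic(E)<m^2d/4b_i$. Then $\tau=\sigma|Y$ for a reduction $\sigma$ of $E$ with $\hgt(\sigma)<md/2b_i$.
\end{proposition}

{\it Proof.} Take $q=b_i$ and $s=1$, so that $v=v_i$. Put $\kappa=c(E)+\hgt(\tau)/a_i$. Let the canonical reduction of $E'$ be a reduction to $P'$, of type $\mu$. By (\ref{bog bundle}) and Lemma \ref{modification}(2),
\begin{equation}\label{long}
|\mu|^2\ge m^2d^2|v|^2-2d\kappa.
\end{equation}
The Galois group of $\phi$ acts on $E'$ and preserves its canonical reduction. So at the generic point this reduction is the pullback of a reduction $\sigma_0$ of $E$ to $P'$. Let $P_iwP'$ be the relative position of $\tau$ and $\sigma_0|Y$ at the generic point of $Y$. We choose $w$ so that $\la\alpha_j,w\mu\ra\ge0$ for all $j\ne i$. We claim that
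\begin{equation}\label{angle}
|\mu|^2\le md\,(w\mu,v).
\end{equation}

To see this, choose $N>0$ such that $\chi=N(\mu,\cdot)$ is a character of $P'$. It is dominant. Let $V$ be the irreducible module of highest weight $\chi$. The line subbundle $\cL\subset E(V)$ defined by $\sigma_0$ has degree $\le0$, as $E$ is semistable. The line subbundle $\cL'\subset E'(V)$ defined by the canonical reduction has degree $N|\mu|^2$, and it equals $\phi^*\cL$ outside $Y'$. At a generic point of $Y'$, in an adapted frame, a generator of $\phi^*\cL$ reduces modulo $t$ to a $P_i$-translate of a vector of weight $w\chi$. So its component in $V_l$, where $l=\la w\chi,\lambda\ra$, is not divisible by $t$. By Lemma \ref{modification}(1) we get $\cL'\subset\phi^*\cL\otimes\OO(lY')$. Hence $N|\mu|^2\le l\,md/q=N\,md\,(w\mu,v)$, as claimed.

From (\ref{angle}), (\ref{long}) and the hypothesis,
$$|w\mu-md\,v|^2\le m^2d^2|v|^2-|\mu|^2\le2d\kappa<\frac{m^2d^2}{2a_ib_i}.$$
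As $\la\alpha_i,md\,v\ra=md/b_i$ and $|\alpha_i|^2=2a_i/b_i$, it follows that $\la\alpha_i,w\mu\ra>0$. So $w\mu$ is dominant, and hence equals $\mu$. Thus $w\in P'$ and $P'\subset P_i$. This means that the reduction $\sigma$ to $P_i$ induced by $\sigma_0$ satisfies $\sigma|Y=\tau$.

By Lemma \ref{modification}(3), the projection of $\mu$ to $\R v$ is $\nu(\sigma)+md\,v$. So $(\mu,v)=md|v|^2-\hgt(\sigma)/a_i$. Substituting this in (\ref{angle}) and using (\ref{long}), we get $m\hgt(\sigma)\le2a_i\kappa<m^2d/2b_i$. \hfill$\square$

\medskip

When $p>0$ the cover is inseparable, and Galois descent is not available. We then first prolong the Lie algebra of $\tau$ as a subsheaf of $E(\fg)$. The bundle $E'$ serves afterwards to show that this subsheaf is a sheaf of parabolic subalgebras.

\begin{proposition}\label{any char}
{\bf (Prolongation in any characteristic.)}
Suppose that $\la\alpha_j,\hn_{\infty}(E)\ra\le A$ for all $j$, and that condition (ii) of Theorem \ref{prolongation} holds. Then $\tau=\sigma|Y$ for a reduction $\sigma$ of $E$ with $\hgt(\sigma)<md/2b_i$. Moreover, each subsheaf of the bundle associated to $\sigma$ by $\fg/\fp_i$ has degree less than $md/2$.
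\end{proposition}

{\it Proof.} Put $D=md$ and $K=\max\{0,\,4h^{\vee}c(E)+2\iota_i\hgt(\tau)\}$. By hypothesis $2K/m+7\Sigma<D/2b_i$. In particular $A\le\Sigma<D/14$.

Let $\cV=E(\fg)$. It has degree $0$, and by \ref{strong} its positive strong slopes add up to $\la2\rho,\hn_{\infty}(E)\ra\le\Sigma$. So each subsheaf of $\Fr^{e*}\cV$ has degree $\le p^e\Sigma$, and each quotient has degree $\ge-p^e\Sigma$.

\medskip

{\it Step 1: The slopes of an elementary modification.}
Let $\cT\subset\cV|Y$ be the subbundle associated to $\tau$ by $\fp_i$. The quotient $\cQ=(\cV|Y)/\cT$ has rank $r=\dim G/P_i$ and degree $\iota_i\hgt(\tau)$. Let $\cV'$ be the kernel of $\cV\to\cQ$, so that $\cV(-Y)\subset\cV'\subset\cV$. Denote the strong slopes of $\cV'$ by $-x_j$. We have $\sum x_j=rD$, and by (\ref{grr}),
$$2d\,\ch_2(\cV')=rD^2-d\,(4h^{\vee}c(E)+2\iota_i\hgt(\tau)).$$
So (\ref{bog sheaf}) gives
\begin{equation}\label{two clusters}
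\sum x_j(D-x_j)\le dK.
\end{equation}

Let $y_j$ be the distance from $x_j$ to the set $\{0,D\}$. The inclusion $\cV'\subset\cV$ shows that the $y_j$ with $x_j<0$ add up to at most $\Sigma$. The inclusion $\cV(-Y)\subset\cV'$ shows the same for the $y_j$ with $x_j>D$. These two groups of terms together contribute at least $-2\Sigma(D+\Sigma)$ to (\ref{two clusters}). Each remaining term is at least $y_jD/2$. Therefore
$$\eta:=\sum y_j\le\frac{2K}{m}+4\Sigma\Big(1+\frac{\Sigma}{D}\Big)+2\Sigma\le\frac{2K}m+7\Sigma<\frac{D}{2b_i}.$$
As $\sum x_j=rD$, exactly $r$ of the $x_j$ lie within $\eta$ of $D$, and the others lie within $\eta$ of $0$.

\medskip

{\it Step 2: Prolonging $\cT$.}
The gap between these two groups of slopes is at least $D-\eta>A$. By Lemma \ref{descent} for the general linear group, there is a saturated subsheaf $\cS\subset\cV'$ such that the strong slopes of $\cS$ are those near $0$, and the strong slopes of $\cV'/\cS$ are those near $-D$.

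If $\cS$ were not saturated in $\cV$ at the generic point of $Y$, its saturation would have degree at least $D-\eta>\Sigma$, which is impossible. So $\cS|Y$ is generically a subbundle of $\cV|Y$. It lies in $\cT$ and has the same rank, so it equals $\cT$ generically. It follows that $\cV'/\cS=(\cV/\cS)(-Y)$ on a big open set. Hence the strong slopes of $\cS$ and of $\cV/\cS$ have the absolute values $y_j$. In particular,
\begin{equation}\label{small slopes}
L_{\max}(\cV/\cS)-L_{\min}(\cS)\le\eta,\qquad|\deg\cS|\le\eta,
\end{equation}
and each subsheaf of $\cV/\cS$ has degree at most $\eta$.

\medskip

{\it Step 3: The generic fibre of $\cS$.}
As $\eta<D/(b_i+1)$, we can choose the cover $\phi$ and the integer $s$ so that
$$s(b_i+1)\le q\qquad\mbox{and}\qquad sD/q>\eta.$$
Let $E'$ be the resulting modification. Let $\cS'\subset E'(\fg)$ be the saturated subsheaf which agrees with $\phi^*\cS$ outside $Y'$. At a generic point of $Y'$, in an adapted frame, $\phi^*\cS$ is congruent to $\fg_{\ge0}\otimes\OO$ modulo $t^q$. We now use Lemma \ref{modification}(1). The lattice $E'(\fg)$ contains $\fg_{\ge0}\otimes\OO+t^q\fg\otimes\OO$, so it contains $\phi^*\cS$. The image of $t^{-l}\fg_l$ in $\phi^*(\cV/\cS)[1/t]$ is divisible by $t^{-l}$ if $l<0$, and by $t^{q-l}$ if $l\ge0$. In both cases it is divisible by $t^s$. Thus on a big open set,
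$$\phi^*\cS\subset\cS'\qquad\mbox{and}\qquad E'(\fg)/\cS'\subset\phi^*(\cV/\cS)\otimes\OO(-sY').$$
With (\ref{small slopes}) this gives
$$L_{\max}(E'(\fg)/\cS')\le L_{\max}(\cV/\cS)-sD/q<L_{\min}(\cS)\le L_{\min}(\cS').$$
So for $e\gg0$, the sheaf $\Fr^{e*}\cS'$ is a term of the Harder-Narasimhan filtration of $\Fr^{e*}E'(\fg)$. By \ref{strong}, the geometric generic fibre of $\cS$ is a $G$-translate of a $B$-stable subspace of $\fg$ defined over $k$. The $G$-orbit $W$ of this subspace in the Grassmannian of $\fg$ is closed.

\medskip

{\it Step 4: The reduction.}
The section of the Grassmann bundle defined by $\cS$ factors through the closed subscheme $E(W)$, since it does so generically. Evaluating at the generic point of $Y$ shows that $\fp_i\in W$.

The scheme-theoretic stabilizer of $\fp_i$ is $P_i$. Indeed, as $G$ is adjoint, each root has non-zero differential, so $\fp_i$ is its own normalizer in $\fg$. The stabilizer is therefore smooth with identity component $P_i$, and hence equals $P_i$. So $W=G/P_i$, and $\cS$ defines a reduction $\sigma$ of $E$ with $\sigma|Y=\tau$. Finally, $\iota_i\hgt(\sigma)=-\deg\cS\le\eta<D/2b_i$, and the bundle associated to $\sigma$ by $\fg/\fp_i$ is $\cV/\cS$. \hfill$\square$

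\section{Stable bundles with a reduction of height one}

\begin{lemma}\label{curve}
Let $k=\C$, let $G$ be simply connected, and fix an index $i$. On any smooth projective curve $C$ of sufficiently large genus $g$, there is a stable $G$-bundle $E_0$ which has a reduction $\sigma_0$ to $P_i$ of height $1$.
\end{lemma}

{\it Proof.} Let $M$ be the Levi subgroup of $P_i$. Consider the component of the stack of $M$-bundles on $C$ which contains the bundle induced by $\alpha_i^{\vee}$ from a line bundle of degree $-1$. It has dimension $(g-1)\dim M$. Let $F$ be a very general point of it.

For a maximal parabolic $Q\subset M$, the stack of $Q$-bundles has countably many components. Its dimension at $F_Q$ is $(g-1)\dim Q+\deg F_Q(\fm/\fq)$. So each reduction $F_Q$ of $F$ satisfies
\begin{equation}\label{very general}
\deg F_Q(\fm/\fq)\ge g-1.
\end{equation}

Grade $\fg$ by $\omega_i^{\vee}$, so that $\fg_1$ is the abelianization of the nilradical of $\fp_i$. A $P_i$-bundle with Levi bundle $F$ has a class $\zeta\in H^1(C,F(\fg_1))$. All classes occur, since $H^2$ vanishes on a curve. As $\deg F(\fg_1)<0$, this space has dimension at least $(g-1)\dim\fg_1$. The kernels of the maps $H^1(F(\fg_1))\to H^1(F(\fg_1)(x))$, for $x\in C$, sweep out a set of dimension at most $1+\dim\fg_1$. For $g\ge4$ we can choose $\zeta$ outside this set. The resulting $P_i$-bundle gives a $G$-bundle $E_0$ with a reduction $\sigma_0$ of height $1$.

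Suppose that $E_0$ has a reduction $\sigma'$ to some $P_j$ with $\hgt(\sigma')\le0$. By Lemma \ref{comparison}, $\la w\omega_j,\nu(\sigma'')\ra\ge0$. The weight $w\omega_j$ is the sum of a multiple of $\omega_i$ and a non-negative integral combination of the fundamental weights of the derived group of $M$. There are only finitely many possibilities for it. For large $g$, the inequality (\ref{very general}) forces the second summand to vanish. So $w\omega_j=\pm\omega_i$, and the sign is negative as $\la\omega_i,\nu(\sigma'')\ra=-1$.

Thus the irreducible module $V$ of highest weight $\omega_j$ has lowest weight $-\omega_i$. The reduction $\sigma_0$ gives a quotient line bundle $\cQ$ of $E_0(V)$, of degree $1$. The line subbundle $\cL\subset E_0(V)$ given by $\sigma'$ has degree $\ge0$ and maps non-trivially to $\cQ$. So its image contains $\cQ(-x)$ for some $x\in C$. The two lowest graded pieces of $V$ give a quotient of $E_0(V)$ which is an extension of $\cQ$ by $F(\fg_1)\otimes\cQ$, with class $\zeta$. This extension is split over $\cQ(-x)$ by $\cL$, which contradicts the choice of $\zeta$. \hfill$\square$

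\section{Proofs of the main results}

{\bf Proof of Theorem \ref{prolongation}.}
Case (i) is Proposition \ref{char zero}. Case (ii) is Proposition \ref{any char}, whose first hypothesis holds by Proposition \ref{levi}(1). \hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{main}.}
Suppose that $E|Y$ has a reduction $\tau$ to some $P_i$ with $\hgt(\tau)\le0$. We first check that Theorem \ref{prolongation} applies. Recall from Proposition \ref{levi}(1) that $c(E)+\beta\ge0$.

If $p=0$, then (\ref{first bound}) gives $m>2\sqrt{ab\,c(E)/d}$. So $a_ic(E)<m^2d/4b_i$, and condition (i) holds. If $p>0$, then (\ref{first bound}) gives $\max\{0,c(E)\}<m/a$. The left side of condition (ii) is therefore less than $8h^{\vee}/a+7\Sigma$. As $b\le2a$, this is at most $md/2b$ by (\ref{second bound}). So condition (ii) holds.

Hence $\tau=\sigma|Y$ for a reduction $\sigma$ of $E$ of height $y<md/2b_i$. As $E$ is stable, $y\ge1/f$. The function $y\mapsto my-b_iy^2/d$ is increasing on $[0,md/2b_i]$. So (\ref{key}) gives
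$$\frac mf-\frac{b_i}{f^2d}\le my-\frac{b_i}dy^2\le a_i\,(c(E)+\beta).$$
This contradicts (\ref{first bound}). \hfill$\square$

\bigskip

{\bf Proof of Corollary \ref{canonical}.}
Let $\mu=\hn(E)$. Among the reductions of type $\mu$ which refine the canonical reduction, choose one, $\sigma$, whose parabolic is minimal. Its Levi $M$-bundle $F$ is stable. Indeed, a reduction which violates the semistability of $F$ would destabilize the Levi bundle of the canonical reduction, and one which violates only stability would contradict minimality. Let $Z$ be the complement of the domain of $\sigma$.

Let $G_l$ be the simple factors of the adjoint group of $M$. Let $F_l$ be the induced stable $G_l$-bundles, and let $\beta_l$ be the constant $\beta$ for $G_l$. On the span of the coroots of $G_l$, our inner product is $\kappa_l$ times the normalized inner product of $G_l$, where $\kappa_l\in\{1,2,3\}$. By the splitting principle, $c(F)$ is the sum of $\sum\kappa_l\,c(F_l)$ and a contribution from the centre of $M$. By the Hodge index theorem the latter is at least $-|\mu|^2/2d$. We have $c(F)\le c(E)$, by passing to reflexive hulls as in the proof of Proposition \ref{drop}. Also $\sum\kappa_l\beta_l\le\beta$, since the half sum of the positive coroots of $M$ is an orthogonal projection of $\rho^{\vee}$. Hence
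$$\sum\kappa_l\,(c(F_l)+\beta_l)\le c(E)+\beta+|\mu|^2/2d.$$
Each summand is non-negative by Proposition \ref{levi}(1), so each $c(F_l)+\beta_l$ is bounded by the right side.

By inspection, the product $fa$ for an adjoint simple group is at most its dual Coxeter number, and the numbers $h^{\vee}$, $b$, $\Sigma$ for $G_l$ are at most those for $G$. So Theorem \ref{main} applies to each $F_l$, and $F|Y$ is stable. As $Y-Z$ is big in $Y$, the reduction $\sigma|Y$ has type $m\mu$ and Levi bundle $F|Y$. The restriction of the canonical reduction of $E$ also has type $m\mu$. Its Levi bundle is semistable, by the last assertion of Lemma \ref{comparison} applied to the adjoint group of its structure group. It is therefore the canonical reduction of $E|Y$. \hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{higgs}.}
For a reduction $\sigma$ to $P$, the field $\nabla$ gives an $\OO_X$-linear map $\psi_{\sigma}$ from $T_X$ to the bundle associated to $\sigma$ by $\fg/\fp$. The reduction is preserved by $\nabla$ exactly when $\psi_{\sigma}=0$, and we then call it invariant. The Levi bundle of an invariant reduction inherits a Higgs field or a connection.

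First, Proposition \ref{levi} holds for the pair $(E,\nabla)$, provided that $\sigma$ is invariant in part (2). Indeed, its proof applies semistability only to the reductions induced by one reduction of $F$, say to $Q$, of type $\nu_0$. The bundle associated to this reduction by $\fm/\fq$ has strong slopes less than $-A\le L_{\min}(T_X)$, so the reduction is invariant. Hence Proposition \ref{any char} applies to $E$, and (\ref{key}) holds for invariant $\sigma$.

Let $\tau$ be an invariant reduction of $E|Y$ to $P_i$ with $\hgt(\tau)\le0$. Condition (ii) holds, as in the proof of Theorem \ref{main}. Let $\sigma$ be the prolongation given by Proposition \ref{any char}. If we show that $\sigma$ is invariant, then the last paragraph of the proof of Theorem \ref{main} gives a contradiction.

Suppose that $\psi_{\sigma}$ has image $\cI$ of rank $r\ge1$. Then $\deg\cI\ge-rA$, while the saturation of $\cI$ has degree less than $md/2$. As $\tau$ is invariant, $\psi_{\sigma}|Y$ kills $T_Y$, so its generic rank $r'$ is at most $1$. If $r>r'$, then $r\le2(r-r')$, and the saturation of $\cI$ has degree at least
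$$(r-r')\,md-rA\ge md-2A>md/2,$$
since $A\le\Sigma<md/14$. So $r=r'=1$. The map from $T_X$ to the line bundle $\cI^{\vee\vee}$ then induces a non-zero map $\OO_Y(Y)\to\cI^{\vee\vee}|Y$ on the smooth locus of $Y$. This gives $\deg\cI\ge md$, which is again impossible. So $\psi_{\sigma}=0$. \hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{sharp}.}
Choose $i$ with $a_i=a$, and take $C$, $E_0$, $\sigma_0$ as in Lemma \ref{curve}. Let $X=C\times\PP^1$, with projection $\pi:X\to C$, and let $H$ be the sum of a fibre of each projection. Then $d=2$. Let $t$ be a coordinate on $\PP^1$. Given $Y$ and $N$, choose $N$ points $(x_l,t_l)\in Y$, with the $x_l$ distinct and $t_l\ne\infty$.

Let $z$ be a local coordinate at $x_l$, and put $u=t-t_l$. Consider the family of lattices
$$\Lambda_u=\la\,e_1,\ ze_2,\ z^{-1}e_1+ue_2\,\ra\subset\C((z))^2,\qquad u\in\PP^1,$$
where $\Lambda_{\infty}=\la e_1,e_2\ra$. It defines a morphism from $\PP^1$ to the affine Grassmannian of $SL_2$. Compose it with the map to the affine Grassmannian of $G$ given by the highest root. Trivialize the $P_i$-bundle $\sigma_0$ on the formal disc at each $x_l$, and use these morphisms to reglue $\pi^*E_0$ along the curves $\{x_l\}\times\PP^1$. Call the resulting $G$-bundle $E$.

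The change in $\ch_2$ of the adjoint bundle depends only on these morphisms, so it can be computed from the rank two family $\Lambda_u$. The quotient $\Lambda_u/\la e_1,ze_2\ra$ is $\OO_{\PP^1}(-1)$, so each regluing raises $c_2$ in rank two by $1$. As $|\theta^{\vee}|^2=2$, we get $c(E)=N$.

The restriction of $E$ to $C\times\{\infty\}$ is the stable bundle $E_0$, and its restriction to a general fibre of $\pi$ is trivial. So the line bundle attached by $\omega_j$ to a reduction of $E$ to $P_j$ has negative degree on the first curve, and non-positive degree on the second. Hence $E$ is stable.

Let $V$ be the irreducible module of highest weight $\omega_i$, and let $\cL_0\subset E_0(V)$ be the line subbundle of degree $-1$ given by $\sigma_0$. Under the $SL_2$ of the highest root, the highest weight vector generates the symmetric power of degree $\la\omega_i,\theta^{\vee}\ra=a$, in which it corresponds to $e_1^a$. Near $u=0$, the lattice $\Lambda_u$ has the basis $\epsilon_1=z^{-1}e_1+ue_2$, $\epsilon_2=ze_2$, and
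$$e_1=z\epsilon_1-u\epsilon_2.$$
So the map $\pi^*\cL_0\to E(V)$ is regular, and it vanishes to order $a$ at each point $(x_l,t_l)$. As $\pi^*\cL_0$ has degree $-m$ on $Y$, the reduction of $E|Y$ induced by $\sigma_0$ has height at most $m-aN\le0$. Hence $E|Y$ is not stable. \hfill$\square$

\bigskip

\parskip=2pt

{\large\bf References}

\bigskip

[Ba-Se] Balaji, V. and Seshadri, C. S. : Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface. J. Algebraic Geom. 24 (2015), 1-49.

[Be] Behrend, K. : Semi-stability of reductive group schemes over curves. Math. Ann. 301 (1995), 281-305.

[Bi-Go] Biswas, I. and G\'omez, T. L. : Restriction theorems for principal bundles. Math. Ann. 327 (2003), 773-792.

[Bo] Bogomolov, F. A. : Stable vector bundles on projective surfaces. Mat. Sb. 185 (1994), no. 4, 3-26.

[CT-S] Colliot-Th\'el\`ene, J.-L. and Sansuc, J.-J. : Fibr\'es quadratiques et composantes connexes r\'eelles. Math. Ann. 244 (1979), 105-134.

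[Fe] Feyzbakhsh, S. : An effective restriction theorem via wall-crossing and Mercat's conjecture. arXiv:1608.07825.

[Gu] Gurjar, S. : Restriction theorems for principal bundles and some consequences. arXiv:1302.7223.

[Gu-Ni] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan stratification for families of principal bundles in higher dimensions. arXiv:1505.02236.

[He] Hein, G. : Restriction of stable rank two vector bundles in arbitrary characteristic. arXiv:math/9904102.

[Ka] Kawamata, Y. : Characterization of abelian varieties. Compositio Math. 43 (1981), 253-276.

[La 1] Langer, A. : Semistable sheaves in positive characteristic. Ann. of Math. 159 (2004), 251-276.

[La 2] Langer, A. : Semistable principal $G$-bundles in positive characteristic. Duke Math. J. 128 (2005), 511-540.

[La 3] Langer, A. : Bogomolov's inequality for Higgs sheaves in positive characteristic. Invent. Math. 199 (2015), 889-920.

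[M-R] Mehta, V. B. and Ramanathan, A. : Restriction of stable sheaves and representations of the fundamental group. Invent. Math. 77 (1984), 163-172.

[Mo] Moriwaki, A. : Arithmetic Bogomolov-Gieseker's inequality. arXiv:alg-geom/9307004.

[Pa] Paoletti, R. : Free pencils on divisors. arXiv:alg-geom/9303005.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag. T\^ohoku Math. J. 36 (1984), 269-291.

[Se] Serrano, F. : Extension of morphisms defined on a divisor. Math. Ann. 277 (1987), 395-413.

\end{document}
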